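\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs,tabularx}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Law of the Iterated Logarithm for Weighted Functionals of Long-Memory
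Gaussian Sequences:\\ the Full Range and the Critical Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the functional law of the iterated logarithm for
$\sum_{t\le n}a_tG(X_t)$, where the stationary Gaussian sequence $(X_t)$ has a
regularly varying covariance of index $-\alpha\in(-1,0)$, the function $G$ is
square integrable with Hermite rank $m$, and the weights vary regularly with
index $-d$. The law was known for $\alpha m<1$ and $2d+\alpha m<1$ under further
spectral and smoothness conditions. We prove it without these conditions, for all
$\alpha$ and $m$ and all $d<\max\{1-\alpha m/2,1/2\}$. This range of $d$ is
optimal. On the critical boundary $\alpha m=1$, a Brownian component and a Hermite
component compete, and the cluster set contains their sums under a joint energy
constraint. The slowly varying part of the covariance then produces a phase
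transition, and every power of $\log\log n$ in $[1/2,m/2)$ occurs in the
normalization.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{law of the iterated logarithm} (LIL) measures the extreme excursions of
a single trajectory of partial sums. Its functional form also describes their
shapes. We consider both questions for
\[
 S_n=\sum_{t=1}^n a_tG(X_t).
\]
Here $(X_t)$ is a stationary Gaussian sequence with covariance of index
$-\alpha$, the function $G$ has Hermite rank $m$, and the weights have index $-d$.
Write $A_n^2=\Var(S_n)$.

\citet[Theorem~3.7]{M1} found the functional cluster set of these sums on the
scale $A_n(2\log\log n)^{m/2}$ when
\begin{equation}\label{eq:old}
 \alpha m<1\qquad\text{and}\qquad 2d+\alpha m<1 .
\end{equation}
That theorem also requires smooth weights and a spectral density that has a
prescribed singularity at zero and is regular elsewhere. Remark~2.3 of the same
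paper leaves both boundaries of \eqref{eq:old} open. Two questions remain:
\emph{how far does this law extend}, and \emph{what replaces it when
$\alpha m=1$?}

For unweighted sums, the theory starts with \citet{Taqqu} and \citet{LS}. The
non-Gaussian regime $m\ge2$, $\alpha m<1$, is due to \citet{MO86,MO87}.
\citet{Ho} and \citet{Arcones} gave sufficient conditions for LILs on the
classical scale $(n\log\log n)^{1/2}$. On the boundary $\alpha m=1$, \citet{APP}
proved a scalar LIL of Gaussian type for the Hermite variations of fractional
Brownian motion. More recently, \citet{M2} studied the high-rank behavior of the
constant in the weighted LIL, taking that law as input. \citet{MZ} proved an
$L^2$ maximal inequality and deduced the functional Breuer--Major theorem for
every square-integrable $G$.

This paper makes three contributions. First, for $\alpha m<1$ we prove the
functional LIL under the covariance assumption alone and throughout the range
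$2d+\alpha m<2$. In particular, nothing changes at $2d+\alpha m=1$. For
$2d+\alpha m\ge2$, no regularly varying normalization gives a nontrivial
functional LIL.

Second, we settle the boundary $\alpha m=1$ for every slowly varying factor. The
cluster functions there have the form
\[
 t\longmapsto\int_0^t y^{-d}\bigl[(1-\theta)g(y)\pm\theta\varphi_\xi(y)^m\bigr]dy,
 \qquad \|g\|^2+\|\xi\|^2\le\gamma(\theta).
\]
The term $g$ is the one in Strassen's theorem, and $\varphi_\xi^m$ is the one in
the Hermite regime. The admissible $\theta$ and the exponent $\gamma(\theta)$ are
computed from the covariance and $G$. The Gaussian law found by \citet{APP} is one
phase of this picture. For other critical covariances its constant, or even its
order of magnitude, is different (Section~\ref{sec:examples}).

Third, we prove a bounded LIL for functions of high Hermite rank with only two
moments (Theorem~\ref{thm:reduction}). This allows arbitrary $G\in L^2$ on the
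boundary, and it also gives the weighted Strassen law for $\alpha m>1$.

The proof is carried out in the time domain. We remove from the leading chaos a
polynomial in a slowly growing number of block averages. What remains is close to
Gaussian, jointly with any fixed number of block averages, in moments of order
$\log\log n$. This step combines the chaos estimates of \citet{Latala} with the
transport inequality of \citet{LNP}. The use of such transport bounds for LILs is
due to \citet{APP}. Weights are inserted last, by summation by parts.
Table~\ref{tab} compares the result with the closest earlier ones.

\begin{table}[ht]
\centering\small
\caption{Closest earlier results.}\label{tab}
\begin{tabularx}{\textwidth}{@{}p{3.3cm}XX@{}}
\toprule
Reference & Setting and result & What is added here\\
\midrule
\citet{MO86,MO87} & Unweighted functional LIL, $\alpha m<1$ &
Weights, and $\alpha m\ge1$\\[.4em]
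\citet{Ho}; \citet{Arcones} & Unweighted LILs on the classical scale &
Weights, and the nonclassical scales\\[.4em]
\citet{APP} & Scalar LIL for critical Hermite variations of fractional Brownian
motion & Functional law, all $G\in L^2$, all critical covariances, non-Gaussian
phases\\[.4em]
\citet{M1} & Weighted functional LIL under \eqref{eq:old}, with spectral and
smoothness conditions & These conditions removed, optimal range of $d$, both
boundaries\\
\bottomrule
\end{tabularx}
\end{table}

Sections~\ref{sec:assumptions} and~\ref{sec:main} contain the assumptions and the
statements. Section~\ref{sec:reduction} removes the chaoses of high order, and
Section~\ref{sec:upper} proves an upper bound for arbitrary bounded weights. The
cluster set is identified in Section~\ref{sec:cluster}. Examples and concluding
remarks follow in Sections~\ref{sec:examples} and~\ref{sec:conclusion}. The
variance asymptotics and two combinatorial estimates are proved in the Appendix.

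\section{Assumptions and notation}\label{sec:assumptions}

Let $(X_t)_{t\ge1}$ be a stationary Gaussian sequence with standard normal
marginal law $\phi$ and covariance $\rho(s-t)=\E X_sX_t$. We write $H_q$ for the
monic Hermite polynomials.

\medskip\noindent\textbf{(A1)} (Long memory). The sequence $\rho(h)$ is eventually
positive and regularly varying with index $-\alpha$, where $0<\alpha<1$.

\medskip\noindent\textbf{(A2)} (Hermite rank).
$G=\sum_{q\ge m}c_qH_q\in L^2(\phi)$, where $m\ge1$ and $c_m\ne0$.

\medskip\noindent\textbf{(A3)} (Weights). The sequence $a_n$ is eventually
positive and regularly varying with index $-d$, where $d\in\R$.

\begin{remark}[Comparison of assumptions]
These are assumptions (A1), (A3) and (A4) of \citet{M1}. The other three
assumptions of that paper are dropped, and this enlarges the class of models. For
example, if $\alpha<\alpha'<1$, the covariance
$\frac12(1+|h|)^{-\alpha}+\frac12(1+|h|)^{-\alpha'}\cos h$ satisfies (A1), but its
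spectral density is unbounded near $\pm1$.
\end{remark}

Put
\[
 U_n=\sum_{t\le n}G(X_t),\qquad s_n^2=\Var(U_n),\qquad L_n=2\log\log n,
\]
\[
 H_*=\max\{1-\alpha m/2,\,1/2\},\qquad H=H_*-d .
\]
For real $q>0$ let $\nu_q(n)=\sum_{|h|<n}|\rho(h)|^q$. By Karamata's theorem,
$\nu_q$ is regularly varying with index $(1-\alpha q)_+$, and
\begin{equation}\label{eq:nu}
 \nu_q(n)\sim\frac{2n\rho(n)^q}{1-\alpha q}\qquad\text{if }\alpha q<1 .
\end{equation}
For this and other facts on regular variation, see \citet{BGT}. If $F$ has Hermite
rank at least $q\ge1$, $I$ is an interval of integers and $|w_t|\le1$, then
\begin{equation}\label{eq:var}
 \Bigl\|\sum_{t\in I}w_tF(X_t)\Bigr\|_2^2\le\|F\|_2^2\,|I|\,\nu_q(|I|).
\end{equation}

\begin{proposition}[Variance asymptotics]\label{prop:var}
Assume \textup{(A1)--(A3)}. Then $s_n$ is regularly varying with index $H_*$, and
$s_n^2\asymp n\nu_m(n)$. More precisely,
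\[
 s_n^2\sim\frac{m!c_m^2}{2H_*}\,n\nu_m(n)\quad\text{if }\nu_m(\infty)=\infty,
 \qquad
 \frac{s_n^2}{n}\to\sum_{q\ge m}q!c_q^2\sum_{h\in\mathbb Z}\rho(h)^q>0
 \quad\text{otherwise}.
\]
If $H>0$, then
\[
 A_n^2\sim
 \begin{cases}
 m!\,c_m^2\,I_{m,\alpha,d}\,a_n^2n^2\rho(n)^m,&\alpha m<1,\\
 a_n^2s_n^2/(1-2d),&\alpha m\ge1,
 \end{cases}
\]
where $I_{m,\alpha,d}=\int_0^1\int_0^1(yz)^{-d}|y-z|^{-\alpha m}\,dy\,dz$.
\end{proposition}

The proof is in the Appendix. Our normalization is the sum of a Brownian scale and
a Hermite scale. Let $\chi_n=n\rho(n)^{m/2}$ if $\alpha m\le1$, and $\chi_n=0$
otherwise. For large $n$ define
\begin{equation}\label{eq:b}
 b_n=\mathbf 1_{\{\alpha m\ge1\}}s_nL_n^{1/2}+|c_m|\chi_nL_n^{m/2},\qquad
 \theta_n=\frac{|c_m|\chi_nL_n^{m/2}}{b_n},\qquad B_n=a_nb_n .
\end{equation}
Thus $\theta_n=1$ if $\alpha m<1$, and $\theta_n=0$ if $\alpha m>1$. In every case
$b_n$ is regularly varying with index $H_*$, and
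\begin{equation}\label{eq:blower}
 (nL_n)^{1/2}\le Cs_nL_n^{1/2}\le C'b_n .
\end{equation}
Constants $c,C,\delta>0$ may change from line to line. All weights are
deterministic.

\section{Main results}\label{sec:main}

The first result reduces the problem to polynomial $G$. It does not need regular
variation.

\begin{theorem}[Reduction to finitely many chaoses]\label{thm:reduction}
Suppose that $\rho(h)=O(h^{-\beta})$ for some $\beta\in(0,1)$, and put
$M_0=\lceil8/\beta\rceil$. There is $C=C(\rho,\beta)$ such that, for every
$F\in L^2(\phi)$ of Hermite rank at least $M_0$ and all weights $|w_t|\le1$,
\[
 \limsup_{n\to\infty}\frac1{(nL_n)^{1/2}}
 \max_{j\le n}\Bigl|\sum_{t\le j}w_tF(X_t)\Bigr|\le C\|F\|_2
 \qquad\text{a.s.}
\]
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
Assume \textup{(A1)} and \textup{(A2)}. There is $C=C(\rho,G)$ such that, for
every bounded sequence $(w_t)$,
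\[
 \limsup_{n\to\infty}\frac1{b_n}\max_{j\le n}\Bigl|\sum_{t\le j}w_tG(X_t)\Bigr|
 \le C\limsup_{t\to\infty}|w_t|\qquad\text{a.s.}
\]
\end{theorem}

We now describe the limit functions. Let $\mathfrak H$ be the real Hilbert space
of those $\xi\in L^2(\R;\mathbb C)$ with $\xi(-x)=\overline{\xi(x)}$. For
compactly supported $\xi\in\mathfrak H$ define the real function
\[
 \varphi_\xi(y)=C_\alpha^{-1/2}\int_\R e^{iyx}|x|^{(\alpha-1)/2}\,
 \overline{\xi(x)}\,dx,\qquad C_\alpha=2\Gamma(\alpha)\cos(\pi\alpha/2).
\]
The Sobolev embedding $\dot H^{(1-\alpha)/2}(\R)\subset L^{2/\alpha}(\R)$ gives
\begin{equation}\label{eq:sobolev}
 \|\varphi_\xi\|_{L^{2/\alpha}(\R)}\le C\|\xi\|,
\end{equation}
which extends the definition to all of $\mathfrak H$.

\begin{definition}[The limiting cluster set]
Let $\Theta\subset[0,1]$ be the set of limit points of $(\theta_{2^k})_k$. Put
$\mathcal N(\theta,\eta)=\{k:|\theta_{2^k}-\theta|<\eta\}$ and
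\[
 \gamma(\theta)=\inf\Bigl\{s>0:\ \sum_{k\in\mathcal N(\theta,\eta)}k^{-s}<\infty
 \ \text{ for some }\eta>0\Bigr\}\in[0,1].
\]
For $\theta\in\Theta$, let $\mathcal K_T(\theta)\subset C[0,T]$ consist of the
functions
\begin{equation}\label{eq:K}
 t\longmapsto\int_0^ty^{-d}
 \bigl[(1-\theta)g(y)+\sgn(c_m)\,\theta\,\varphi_\xi(y)^m\bigr]\,dy,
\end{equation}
where $g\in L^2(\R_+)$, $\xi\in\mathfrak H$ and
$\|g\|^2+\|\xi\|^2\le\gamma(\theta)$. Finally, let
$\mathcal K_T=\bigcup_{\theta\in\Theta}\mathcal K_T(\theta)$.
\end{definition}

If $\theta_n\to\theta$, which is automatic when $\alpha m\ne1$, then
$\Theta=\{\theta\}$ and $\gamma(\theta)=1$. In general, $\gamma(\theta)$ measures
how often the proportion $\theta$ occurs. Describing cluster points by divergent
series is classical; see \citet{Kuelbs}. The sets $\{\gamma<s\}$ are open, so
$\gamma$ is upper semicontinuous. Moreover $\max_\Theta\gamma=1$, since otherwise
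a finite cover of $\Theta$ would give $\sum_kk^{-1}<\infty$.

By \eqref{eq:sobolev}, the bracket in \eqref{eq:K} is bounded in
$L^{1/(1-H_*)}$. If $H>0$, H\"older's inequality therefore gives
\begin{equation}\label{eq:holder}
 \int_0^\eta y^{-d}\bigl|(1-\theta)g\pm\theta\varphi_\xi^m\bigr|\,dy\le C\eta^H,
 \qquad\eta>0,
\end{equation}
so \eqref{eq:K} is well defined. Extend $n\mapsto S_n$ to $[0,\infty)$ by linear
interpolation, with $S_0=0$, and put $\mathcal S_n(t)=S_{nt}$. The \emph{cluster
set} of a sequence is the set of its subsequential limits.

\begin{theorem}[Weighted functional LIL]\label{thm:main}
Assume \textup{(A1)--(A3)}, and let $T>0$.
\begin{itemize}
\item[\textup{(a)}] If $H>0$, then almost surely $(\mathcal S_n/B_n)$ is
relatively compact in $C[0,T]$ and its cluster set is $\mathcal K_T$.
\item[\textup{(b)}] If $H\le0$ and $C_n>0$ is any regularly varying sequence, then
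almost surely $(\mathcal S_n/C_n)$ either tends to zero or fails to be relatively
compact in $C[0,T]$.
\end{itemize}
\end{theorem}

For $\alpha m\le1$ and $H>0$, define
\[
 \mu=\sup_{\|\xi\|\le1}\Bigl|\int_0^1y^{-d}\varphi_\xi(y)^m\,dy\Bigr|
 \in(0,\infty).
\]

\begin{corollary}[Sharp constants]\label{cor:const}
Assume \textup{(A1)--(A3)}. The following statements hold almost surely.
\begin{itemize}
\item[\textup{(i)}] If $\alpha m<1$ and $2d+\alpha m<2$, then
\[
 \limsup_{n\to\infty}\frac{|S_n|}{A_nL_n^{m/2}}
 =\frac{\mu}{\sqrt{m!\,I_{m,\alpha,d}}}.
\]
\item[\textup{(ii)}] Let $\alpha m=1$ and $d<1/2$, and suppose that
$\kappa_n:=|c_m|\chi_nL_n^{(m-1)/2}/s_n\to\kappa$. If $\kappa<\infty$, then
\[
 \limsup_{n\to\infty}\frac{|S_n|}{A_nL_n^{1/2}}
 =\mathsf F_m\bigl(\kappa\mu\sqrt{1-2d}\bigr),\qquad
 \mathsf F_m(x):=\max_{0\le r\le1}\bigl\{\sqrt{1-r^2}+xr^m\bigr\}.
\]
If $\kappa=\infty$, then $\limsup_n|S_n|/(a_n\chi_nL_n^{m/2})=|c_m|\mu$.
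\item[\textup{(iii)}] If $\alpha m>1$ and $d<1/2$, then
$\limsup_n|S_n|/(A_nL_n^{1/2})=1$.
\end{itemize}
\end{corollary}

\begin{remark}[Agreement with the known cases]
\citet{M1} describes the cluster set through the kernels
\[
 Q_t(x)=\frac{\sgn(c_m)}{(m!\,C_\alpha^mI_{m,\alpha,d})^{1/2}}
 \int_0^ty^{-d}e^{iy(x_1+\dots+x_m)}dy\ \prod_{j=1}^m|x_j|^{(\alpha-1)/2}.
\]
Fubini's theorem and density give
$\langle Q_t,\xi^{\otimes m}\rangle
=\sgn(c_m)(m!I_{m,\alpha,d})^{-1/2}\int_0^ty^{-d}\varphi_\xi^m\,dy$. For
$\alpha m<1$ we also have
$B_n\sim(m!I_{m,\alpha,d})^{-1/2}A_nL_n^{m/2}$. Hence Theorem~\ref{thm:main}
contains the functional LIL of that paper, and the constant in (i) is its
$\Lambda_m$. The unweighted case of (iii) overlaps with the results of \citet{Ho},
\citet{Arcones} and \citet{APP}.
\end{remark}

\section{Reduction to finitely many chaoses}\label{sec:reduction}

For $\alpha m<1$, the higher chaoses are smaller than the leading one by a power
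of $n$, and second moments suffice to remove them. This fails on the boundary. If
$\rho(h)\sim ch^{-1/m}$, even an optimal $L^2$ maximal inequality leads, along
$n=2^k$, to the divergent series $\sum_k(k\log k)^{-1}$. We therefore estimate
moments of growing order. Two devices below are also used, for fourth moments, by
\citet{MZ}: projecting a truncation to restore its rank, and splitting a square
into low and high Hermite components.

Throughout this section we work under the hypotheses of
Theorem~\ref{thm:reduction}. Let $u_{[q]}$ be the Hermite component of degree $q$
of a function $u$ on $\R$ or $\R^2$, and put
\[
 \Pi u=\sum_{q\ge M_0}u_{[q]},\qquad \Sigma_I(u)=\sum_{t\in I}w_tu(X_t),\qquad
 R=2+4/\beta .
\]
Hermite polynomials have moments of all orders, so H\"older's inequality gives
\begin{equation}\label{eq:low}
 \|u_{[q]}\|_2\le C\|u\|_1^{1-\beta/8}\|u\|_2^{\beta/8},\qquad q<M_0 .
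\end{equation}

\begin{lemma}[Moments of truncated sums]\label{lem:moment}
There are $C$ and $n_0$, depending only on $\rho$ and $\beta$, with the following
property. Let $n\ge n_0$, let $2\le p\le(\log n)^2$ be even, and let
$n^{1/2-\beta/8}\le\lambda\le n^{1/2}$. If $\|u\|_2\le1$ and
$\|u\|_\infty\le\lambda$, then every interval $I\subset[1,n]$ satisfies
\[
 \|\Sigma_I(\Pi u)\|_p\le C\bigl(\sqrt{p|I|}+p^R\lambda\bigr).
\]
\end{lemma}

\begin{proof}
Put $l=|I|$, $v=\Pi u$ and $v^*=\max_{t\le n}|v(X_t)|$. The function $u-v$ is a
polynomial of degree less than $M_0$ with $L^2$ norm at most one.
Hypercontractivity, with exponents $4$ and $2(\log n)^2$, gives for large $n$
\[
 \|v\|_4^2\le C\lambda,\qquad \|v^*\|_{2p}\le\lambda+C(\log n)^{M_0}\le2\lambda .
\]

We have $\sup_{h\ge1}|\rho(h)|<1$, because $\rho(h)\to0$ and $|\rho(h)|=1$ would
force $X_{t+h}=\pm X_t$ for all $t$. Define standard Gaussian vectors by
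$Y_t^0=X_t$ and
\[
 Y_t^h=\Bigl(X_t,\ \frac{X_{t+h}-\rho(h)X_t}{\sqrt{1-\rho(h)^2}}\Bigr),
 \qquad h\ge1 .
\]
If $|s-t|>2h$, the correlations between $Y_s^h$ and $Y_t^h$ are
$O(|s-t|^{-\beta})$, uniformly in $h$. Let $D=\lceil C_1p^{2/\beta}\rceil$ with
$C_1$ large. These correlations are then at most $(2p)^{-1}|s-t|^{-\beta/2}$ in
modulus whenever also $|s-t|\ge D$. This is the separation required in
Lemma~\ref{lem:separated}.

\emph{Step 1: quadratic sums.} For $0\le h<D$ write
\[
 y(Y_t^h)=v(X_t)v(X_{t+h})-\E\,v(X_t)v(X_{t+h}).
\]
Consider all sums $\sum_tw_t'y(Y_t^h)$ in which $0\le h<D$, $|w_t'|\le1$, and $t$
runs through one residue class modulo $2D$ subject to $t,t+h\in I$. Let
$\Omega<\infty$ be the supremum of their $L^p$ norms.

We have $\|y\|_1\le2$ and $\|y\|_2\le C\lambda$. By \eqref{eq:low}, the function
$\psi$ associated with $y$ in Lemma~\ref{lem:separated} satisfies
$\psi(j)\le C(n^{\beta/8}j^{-\beta/4}+\lambda j^{-2})$. Hence
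$\|\psi\|_{\ell^2}\le C\lambda$ and $\|\psi\|_{\ell^1}\le C\lambda\sqrt l$. For
each of the sums above, the quantity $\mathsf e_p$ of Lemma~\ref{lem:newton}
therefore obeys $|\E\mathsf e_p|^{1/p}\le Cp\lambda\sqrt l$.

Put $Q=\sum_{t\in I}v(X_t)^2$. Then
\[
 \Bigl(\sum_ty(Y_t^h)^2\Bigr)^{1/2}\le v^*Q^{1/2}+\sqrt l,\qquad
 \|v^*Q^{1/2}\|_p\le2\lambda\|Q\|_p^{1/2},\qquad \|Q\|_p\le l+2D\Omega .
\]
Lemma~\ref{lem:newton} now gives $\Omega\le Cp\lambda(l+D\Omega)^{1/2}$, and so
\begin{equation}\label{eq:Omega}
 \Omega\le C\bigl(p\lambda\sqrt l+p^2\lambda^2D\bigr).
\end{equation}

\emph{Step 2: the original sum.} Cut $I$ into consecutive blocks of length $D$,
the last one possibly shorter. It suffices to treat the blocks of one parity. Let
$\xi_j$ be the sums of $w_tv(X_t)$ over these blocks, and let
$V=\sum_j\xi_j^2$. By \eqref{eq:var}, $\E V\le Cl$. Sort the terms of $V-\E V$ by
lag and by residue class. Then \eqref{eq:Omega} gives
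\[
 \|V\|_p\le Cl+4D^2\Omega\le C(l+p^2D^4\lambda^2).
\]
Also $\|\max_j|\xi_j|\|_p\le2D\lambda$. Points in different blocks of the same
parity are more than $D$ apart. Lemma~\ref{lem:separated}, applied to $v$ with
$\psi(j)\le j^{-2}$, shows that the variables $\xi_j$ satisfy
$|\E\mathsf e_p|^{1/p}\le C(\sqrt{pl}+p)$. By Lemma~\ref{lem:newton},
\[
 \Bigl\|\sum_j\xi_j\Bigr\|_p\le C\bigl(\sqrt{pl}+p^{3/2}D^2\lambda\bigr)
 \le C\bigl(\sqrt{pl}+p^R\lambda\bigr).\qedhere
\]
\end{proof}

We shall often use Markov's inequality in the form
\begin{equation}\label{eq:markov}
 \PP(|Y|>e\|Y\|_p)\le e^{-p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We may take $\|F\|_2=1$ and $n=2^k$ with $k$ large. Put
\[
 \lambda_1=\sqrt n/k^R,\qquad\lambda_2=\sqrt n/(\log k)^R,\qquad
 \lambda_3=\sqrt n .
\]
Let $u_1,\dots,u_4$ be the products of $F$ with the indicators that $|F|$ lies in
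$[0,\lambda_1]$, $(\lambda_1,\lambda_2]$, $(\lambda_2,\lambda_3]$ and
$(\lambda_3,\infty)$, respectively. Then $F=\sum_i\Pi u_i$, and
$\|u_i\|_1\le1/\lambda_{i-1}$ for $i\ge2$. Write $\Sigma^1_I$ for $\Sigma_I$ with
all weights equal to one.

\emph{Low-order corrections.} For $1\le q<M_0$, \eqref{eq:var} gives
$\|\Sigma_I(H_q)\|_2\le Cn^{1-\beta/2}$. By hypercontractivity and a union bound,
almost surely $\max_{I\subset[1,n]}|\Sigma_I(H_q)|\le n^{1-\beta/4}$ eventually.
If $u$ is $u_i$ or $|u_i|$ with $i\ge2$, then \eqref{eq:low} gives
$\|u_{[q]}\|_2\le Cn^{-1/2+\beta/8}$. Hence, almost surely and uniformly in $I$,
\begin{equation}\label{eq:correction}
 \Sigma_I(\Pi u)=\Sigma_I\bigl(u-\E u(X_1)\bigr)+o(\sqrt n).
\end{equation}
The same holds for $\Sigma_I^1$. Taking absolute values term by term, we obtain
for $i=2,3$
\begin{equation}\label{eq:cell}
 \max_{I'\subset I}|\Sigma_{I'}(\Pi u_i)|\le|\Sigma_I^1(\Pi|u_i|)|+3\sqrt n
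 \qquad\text{whenever }|I|\le\sqrt n\,\lambda_{i-1},
\end{equation}
almost surely for all large $k$. The maximum is over subintervals.

\emph{The part $u_4$.} Since $\sum_k2^k\PP(F(X_1)^2>2^k)<\infty$, eventually
$u_4(X_t)=0$ for all $t\le n$. By \eqref{eq:correction}, this part contributes at
most $2\sqrt n$.

\emph{The parts $u_1$ and $u_2$.} Divide $[1,n]$ into $O(k^R)$ cells of length at
most $n/k^R$. Apply Lemma~\ref{lem:moment} with $\lambda=\lambda_2$ and with $p$
the least even integer exceeding $(R+2)\log k$. By \eqref{eq:markov}, outside an
event of probability $O(k^{-2})$, the following quantities are all at most
$C\sqrt{n\log k}$:
\[
 |\Sigma_{[1,j]}(\Pi(u_1+u_2))|\ \text{ for cell endpoints }j,\qquad
 |\Sigma^1_I(\Pi|u_2|)|\ \text{ for cells }I .
\]
Inequality \eqref{eq:cell} then controls $u_2$ inside the cells. For $u_1$, apply
the lemma with $\lambda=\lambda_1$ and $p=2k$. Outside an event of probability at
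most $4^ke^{-2k}$, we get $|\Sigma_I(\Pi u_1)|\le C\sqrt n$ for every subinterval
$I$ of a cell. Both probabilities are summable. Thus these two parts eventually
contribute at most $C\sqrt{n\log k}$.

\emph{The part $u_3$.} Now use $O((\log k)^R)$ cells of length at most
$n/(\log k)^R$. By \eqref{eq:var}, both $\Sigma_I(\Pi u_3)$ and
$\Sigma^1_I(\Pi|u_3|)$ have variance at most $C|I|\|u_3\|_2^2$. Group the cells
dyadically, in $O(\log\log k)$ generations. In each generation the largest block
sum has $L^2$ norm at most $C\sqrt n\|u_3\|_2$. Hence the maximum of
$|\Sigma_{[1,j]}(\Pi u_3)|$ over cell endpoints and the maximum of
$|\Sigma^1_I(\Pi|u_3|)|$ over cells are both at most $\sqrt{n\log k}$, except with
probability at most
\[
 C\,\frac{(\log\log k)^2}{\log k}\int F^2\,
 \mathbf 1_{\{2^k(\log k)^{-2R}<F^2\le2^k\}}\,d\phi .
\]
Fix a value of $F^2$, and let $k_0$ be the first index at which the indicator
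equals one. Every other such index satisfies $2^{k-k_0}<(\log k)^{2R}$, so there
are $O(\log\log k_0)$ of them. Since $(\log\log k_0)^3/\log k_0$ is bounded, these
probabilities are summable in $k$. Borel--Cantelli and \eqref{eq:cell} complete
the proof.
\end{proof}

\section{Upper bound}\label{sec:upper}

From now on we assume (A1) and (A2), and take $\beta=\alpha/2$. Write
$X_t=W(e_t)$, where $W$ is an isonormal process on a real Hilbert space
$\mathcal H$ and $\langle e_s,e_t\rangle=\rho(s-t)$. Then
$H_q(X_t)=I_q(e_t^{\otimes q})$. For multiple integrals $I_q$, contractions
$\otimes_r$ and the Malliavin derivative $\nabla$, see \citet{NP}.

For $f\in\mathcal H^{\otimes q}$ and a partition $\mathcal P$ of
$\{1,\dots,q\}$, let $\|f\|_{\mathcal P}$ be the supremum of
$\langle f,\bigotimes_{B\in\mathcal P}x_B\rangle$ over unit tensors
$x_B\in\mathcal H^{\otimes B}$. Refining $\mathcal P$ does not increase this norm.
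The partition with one block gives the Hilbert norm $\|f\|$. We write
$\|f\|_\inj$ for the partition into singletons, and $\|f\|_\op$ for the maximum
over partitions with two blocks. We use the inequality of \citet{Latala} in the
form that follows from \citet[Theorem~1.3]{AW}:
\begin{equation}\label{eq:latala}
 \|I_q(f)\|_p\le C_q\sum_{\mathcal P}p^{|\mathcal P|/2}\|f\|_{\mathcal P},
 \qquad p\ge2 .
\end{equation}
The right side is a permutation-invariant norm, so $f$ need not be symmetric. When
the scale $n$ is understood, $\|\cdot\|_*$ denotes the $L^p$ norm with $p=L_n$.
For $n=2^k$, \eqref{eq:markov} becomes
\begin{equation}\label{eq:star}
 \PP(|Y|>e\|Y\|_*)\le(k\log2)^{-2}.
\end{equation}

Call an order $q\ge m$ \emph{regular} if $q>m$ or $\alpha m>1$.

\begin{lemma}[Kernel norms]\label{lem:norms}
Fix $q\ge m$. Let $f=\sum_{t\in I}w_te_t^{\otimes q}$, where $I\subset[1,n]$ is an
interval and $|w_t|\le1$, and put $x=(|I|/n)^{1/4}$. For large $n$ we have
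$\|f\|\le Cxs_n$ and
\[
 \|f\|_\op\le
 \begin{cases}
 Cx\chi_n,&q=m\ge2,\ \alpha m\le1,\\
 Cxn^{-\delta}s_n,&q\text{ regular}.
 \end{cases}
\]
Consequently, $\|I_q(f)\|_*\le Cxb_n$.
\end{lemma}

\begin{proof}
Let $l=|I|$. Then $\|f\|^2\le l\nu_m(l)$. The Gram matrix of
$(e_t^{\otimes r})_{t\in I}$ has operator norm at most $\nu_r(l)$. By
Cauchy--Schwarz,
\[
 \|f\|_\op^2\le\max_{1\le r<q}\nu_r(l)\nu_{q-r}(l).
\]
If $q=m$ and $\alpha m\le1$, the right side is of order $\chi_l^2$ by
\eqref{eq:nu}. If $q$ is regular, its index of regular variation is at most
$\max\{2-\alpha q,1-\alpha\}<2H_*$. Since $H_*>1/4$, Potter's bounds give the
stated estimates. The last assertion follows from \eqref{eq:latala} and
\eqref{eq:blower}.
\end{proof}

Let $P=\sum_{q=m}^Mc_qH_q$. Let $J\le n$ be powers of two, and put
$\Delta_j=((j-1)/J,j/J]$ and
\[
 \omega_{n,J}=\max_{j\le J}\ \max_{l\in n\Delta_j}
 \Bigl|\sum_{t\in n\Delta_j,\ t\le l}w_tP(X_t)\Bigr|,\qquad|w_t|\le1 .
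\]
Each inner sum splits into at most one dyadic block of each length $n2^{-i}$,
$J\le2^i\le n$. Once $L_n\ge8$, Lemma~\ref{lem:norms} gives
\begin{equation}\label{eq:osc}
 \|\omega_{n,J}\|_*\le Cb_n\sum_{i:\,2^i\ge J}2^{i/L_n}2^{-i/4}
 \le C_PJ^{-1/8}b_n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $M\ge\max\{m,M_0\}$. Apply Theorem~\ref{thm:reduction} and
\eqref{eq:blower} to $G-P$. Apply \eqref{eq:osc} with $J=1$, \eqref{eq:star} and
Borel--Cantelli to $P$. This gives the bound $C\sup_t|w_t|$ along $n=2^k$, and
hence along all $n$ by regular variation. Finitely many terms do not affect the
limit, so the supremum may be replaced by the upper limit.
\end{proof}

\section{The functional cluster set}\label{sec:cluster}

Replacing $G$ by $-G$ if necessary, we assume $c_m>0$. Let
$\mathcal K^0_T(\theta)$ and $\mathcal K^0_T$ be the limit sets for $d=0$, and put
$\mathsf x_n(t)=U_{nt}/b_n$, with $U$ interpolated linearly. Until
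Section~\ref{sec:weights} we take $T=1$, and $n=2^k$, $J$ and $K$ are powers of
two.

\subsection{Finite-dimensional approximation}

Let $E_J$ be the operator that averages a function over each $\Delta_j$. Define
$\Phi:\mathfrak H\to L^2[0,1]$ and $\Phi_n:\mathcal H\to L^2[0,1]$ by
\[
 \Phi\xi=\varphi_\xi|_{[0,1]},\qquad
 (\Phi_n\zeta)(y)=\rho(n)^{-1/2}\langle e_{\lceil ny\rceil},\zeta\rangle .
\]
The Fourier transform of $|x|^{\alpha-1}$ is $C_\alpha|y|^{-\alpha}$. Hence
$\mathcal R=\Phi\Phi^*$ has kernel $|y-z|^{-\alpha}$. The kernel of
$\mathcal R_n=\Phi_n\Phi_n^*$ is
$r_n(y,z)=\rho(\lceil ny\rceil-\lceil nz\rceil)/\rho(n)$. The next lemma takes the
place of the spectral assumptions.

\begin{lemma}[Convergence of covariance operators]\label{lem:compact}
Let $\alpha m\le1$. Then $\|\mathcal R_n-\mathcal R\|\to0$. As maps into
$L^m[0,1]$, the operators $\Phi$ and $\Phi_n$ are uniformly bounded, and
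\[
 \lim_{J\to\infty}\|(1-E_J)\Phi\|_{\mathfrak H\to L^m}=0,\qquad
 \lim_{n,J\to\infty}\|(1-E_J)\Phi_n\|_{\mathcal H\to L^m}=0 .
\]
\end{lemma}

\begin{proof}
On $\{|y-z|\ge\eta\}$, the kernels $r_n$ converge uniformly to $|y-z|^{-\alpha}$.
By \eqref{eq:nu},
\[
 \sup_y\int_{|y-z|<\eta}|r_n(y,z)|\,dz
 \le\frac{\nu_1(\lceil\eta n\rceil+2)}{n\rho(n)}\longrightarrow C\eta^{1-\alpha}.
\]
Schur's test gives $\|\mathcal R_n-\mathcal R\|\to0$. It also shows that
$\mathcal R$ is a norm limit of operators with bounded kernels, so $\mathcal R$ is
compact. Therefore
\[
 \|(1-E_J)\Phi_n\|^2_{\mathcal H\to L^2}
 \le\|\mathcal R_n-\mathcal R\|+\|(1-E_J)\mathcal R\|\longrightarrow0 ,
\]
and likewise for $\Phi$. Choose $s$ with $\max\{m,2\}<s<2/\alpha$, and let $s'$ be
its conjugate exponent. Young's inequality for integral operators and
\eqref{eq:nu} give
\[
 \|\Phi_n\|^2_{\mathcal H\to L^s}=\|\mathcal R_n\|_{L^{s'}\to L^s}
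 \le\sup_y\|r_n(y,\cdot)\|_{L^{s/2}}
 \le\Bigl(\frac{\nu_{s/2}(n)}{n\rho(n)^{s/2}}\Bigr)^{2/s}\le C .
\]
For $\Phi$, the corresponding bound follows from \eqref{eq:sobolev}. Interpolation
between $L^2$ and $L^s$ finishes the proof for $m\ge2$. For $m=1$ the $L^2$ bounds
suffice.
\end{proof}

We also need two facts on contractions. If $f,f'$ are symmetric of orders $q,q'$,
with $1\le r<q$ and $r\le q'$, then
\begin{equation}\label{eq:c1}
 \|f\otimes_rf'\|\le\|f\|_\op\|f'\| .
\end{equation}
If both have order $m$ and $1\le r<m$, then
\begin{equation}\label{eq:c2}
 \|f\otimes_rf'\|_\op\le\|f\|_\op\|f'\|_\op,\qquad
 \|f\otimes_1f'\|_\inj\le\|f\|_\inj\|f'\|_\inj .
\end{equation}
Inequality \eqref{eq:c1} is the usual bound for the product of a bounded operator
and a Hilbert--Schmidt operator. The second part of \eqref{eq:c2} is
Cauchy--Schwarz. For the first part, we must bound sums
\[
 \sum f(a,b,c)f'(a',b',c)\,x(a,a')\,y(b,b'),
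\]
where each letter stands for a group of indices. None of the pairs $(a,b)$,
$(a',b')$, $(a,a')$, $(b,b')$ is entirely empty. Hence either $a$ and $b'$ are
both nonempty, or $a'$ and $b$ are. In the first case, apply to $x$ the tensor $f$
as an operator from $a$ to $(b,c)$, and then $f'$ as an operator from $(a',c)$ to
$b'$. The result has norm at most $\|f\|_\op\|f'\|_\op\|x\|$. The second case is
symmetric.

A random matrix $\mathsf T$ is a \emph{Stein matrix} for a centered random vector
$V\in\R^N$ if $\E[Vu(V)]=\E[\mathsf T\nabla u(V)]$ for smooth test functions $u$.
If $V$ has finite $p$th moments and $Z$ is standard Gaussian in $\R^N$, then
\citet[Proposition~3.4]{LNP}, applied to $\E[\mathsf T\mid V]$, gives
\begin{equation}\label{eq:LNP}
 \mathcal W_p(V,Z)\le C_N\sqrt p\,\max_{i,j}\|\mathsf T_{ij}-\delta_{ij}\|_p,
 \qquad p\ge2 .
\end{equation}
Here $\mathcal W_p$ is the infimum of $\|\,|V-Z|\,\|_p$ over all couplings.

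Given $P$ and $J$, let $\mathsf y_n$ be the polygonal function with vertices
\[
 \mathsf y_n(j/J)=b_n^{-1}\sum_{t\le jn/J}P(X_t),\qquad0\le j\le J .
\]

\begin{proposition}[Approximation at one scale]\label{prop:approx}
For every $\eps>0$ there are $P$, $J$ and a continuous map
$(\theta,v)\mapsto\Psi_\theta(v)$ from $[0,1]\times\R^{2J}$ to $C[0,1]$ with the
following properties.
\begin{itemize}
\item[\textup{(a)}] Almost surely,
$\limsup_k\|\mathsf x_n-\mathsf y_n\|_\infty\le\eps$.
\item[\textup{(b)}] Each $\mathsf y_n$ can be coupled with a standard Gaussian
vector $Z\in\R^{2J}$ so that
\[
 \PP\bigl(\|\mathsf y_n-\Psi_{\theta_n}(L_n^{-1/2}Z)\|_\infty>\eps\bigr)
 =O(k^{-2}).
\]
\item[\textup{(c)}] For $\theta\in\Theta$, the sets
$\{\Psi_\theta(v):|v|^2\le\gamma(\theta)\}$ and $\mathcal K^0_1(\theta)$ are
within Hausdorff distance $\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
We first take $M$ large and then $J$ large. Both remain fixed as $n\to\infty$.
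Theorem~\ref{thm:reduction}, \eqref{eq:osc} and \eqref{eq:star} bound the upper
limit in (a) by $C\|G-P\|_2+C_PJ^{-1/8}$. This proves (a). Write $L=L_n$ and
$\tau_n=b_nL^{-1/2}$, so that
\begin{equation}\label{eq:tau}
 s_n+\chi_nL^{(m-1)/2}\le C\tau_n .
\end{equation}

\emph{Step 1: removing the block averages.} Suppose that $\alpha m\le1$. Divide
$[1,n]$ into $K\ge J$ equal blocks, and let $e_t^K$ be the average of the vectors
$e_u$ over the block containing $t$. Put
\[
 f_j=\sum_{t\in n\Delta_j}e_t^{\otimes m},\qquad
 f_j^K=\sum_{t\in n\Delta_j}(e_t^K)^{\otimes m},\qquad
 z_j=\Phi_n^*(J\mathbf 1_{\Delta_j}).
\]
Then $f_j^J=\chi_nJ^{-1}z_j^{\otimes m}$, and
\[
 \langle f_j-f_j^K,\zeta_1\otimes\dots\otimes\zeta_m\rangle
 =\chi_n\int_{\Delta_j}\Bigl(\prod_{r}\Phi_n\zeta_r-\prod_rE_K\Phi_n\zeta_r\Bigr).
\]
By telescoping and H\"older's inequality,
\begin{equation}\label{eq:inj}
 \max_{i\le J}\Bigl\|\sum_{j\le i}(f_j-f_j^K)\Bigr\|_\inj
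 \le C\chi_n\|(1-E_K)\Phi_n\|_{\mathcal H\to L^m},
\end{equation}
with $C$ independent of $J$ and $K$. Moreover
$\|e_t^K\|^2\le K\nu_1(n)/n\le CK\rho(n)$, so
\begin{equation}\label{eq:fK}
 \sum_j\|f_j^K\|\le CK^{m/2}\chi_n .
\end{equation}
Now choose $K=K_n\to\infty$ with $K_n^m\le L^{1/4}$, and put $h_j=f_j-f_j^{K_n}$.
Lemmas~\ref{lem:norms} and~\ref{lem:compact} give
\begin{equation}\label{eq:h}
 \|h_j\|_\inj=o(\chi_n),\qquad\|h_j\|\le C\tau_n,\qquad
 \|h_j\|_\op\le CL^{1/8}\chi_n\quad(m\ge2).
\end{equation}
For $m=1$, the middle bound follows from the first. If $\alpha m>1$, set instead
$f_j^K=0$ and $z_j=0$.

Define $V_n=(Y_1,\dots,Y_J,W(z_1),\dots,W(z_J))$, where
\[
 Y_j=\tau_n^{-1}\Bigl(\sum_{t\in n\Delta_j}P(X_t)-c_mI_m(f_j^{K_n})\Bigr).
\]
For $(y,z)\in\R^{2J}$, let $\pi_\theta(y,z)$ be the polygonal function with value
$\sum_{j\le i}(y_j+\theta z_j^m/J)$ at $i/J$. At that point,
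$\mathsf y_n-\pi_{\theta_n}(L^{-1/2}V_n)$ equals
\[
 \frac{c_m}{b_n}I_m\Bigl(\sum_{j\le i}(f_j^{K_n}-f_j^J)\Bigr)
 +\frac{\theta_n}{JL^{m/2}}\sum_{j\le i}
 \bigl(I_m(z_j^{\otimes m})-W(z_j)^m\bigr).
\]
By \eqref{eq:latala}, \eqref{eq:inj} and \eqref{eq:fK}, the $\|\cdot\|_*$ norm of
the first term is at most $C\|(1-E_J)\Phi_n\|_{\mathcal H\to L^m}+o(1)$. The last
sum is a polynomial of degree less than $m$ in the $W(z_j)$ with bounded
coefficients, so the second term has norm $o(1)$. Both terms vanish if
$\alpha m>1$. For large $J$, \eqref{eq:star} therefore gives
\begin{equation}\label{eq:step1}
 \PP\bigl(\|\mathsf y_n-\pi_{\theta_n}(L^{-1/2}V_n)\|_\infty>\eps/2\bigr)
 =O(k^{-2}).
\end{equation}

\emph{Step 2: the covariance.} By Proposition~\ref{prop:var}, the limit
$\varsigma^2=\lim_ns_n^{-2}\Var\sum_{t\le n}P(X_t)$ exists, and
$\varsigma\uparrow1$ as $M\to\infty$. Let
$\mathsf C_{ij}=J^2\langle\mathbf 1_{\Delta_i},\mathcal R\mathbf 1_{\Delta_j}\rangle$
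if $\alpha m\le1$, and $\mathsf C=0$ otherwise. Put
\[
 \mathsf M_\theta=\operatorname{diag}
 \bigl((1-\theta)\varsigma J^{-1/2}\mathrm{Id},\ \mathsf C^{1/2}\bigr),\qquad
 \Psi_\theta(v)=\pi_\theta(\mathsf M_\theta v).
\]
We claim that $\Cov(V_n)=\mathsf M_{\theta_n}^2+o(1)$. For the coordinates
$W(z_j)$, this is Lemma~\ref{lem:compact}.

If $\alpha m<1$, then $\theta_n=1$ and $Y_j\to0$ in $L^2$. Indeed,
$\nu_q(n)=o(\nu_m(n))$ for $q>m$. Also $\|h_j\|=o(\tau_n)$: for $m=1$ this follows
from \eqref{eq:h}, and for $m\ge2$ from $\|h_j\|\le CL^{1/8}\chi_n$.

If $\alpha m\ge1$, then $m\ge2$, so $Y_i$ is orthogonal to $W(z_j)$ and
$\|f_j^{K_n}\|=o(\tau_n)$. The variance of $\sum_{t\le n}P(X_t)$ is regularly
varying with index one. By stationarity, the $J$ block sums are therefore
asymptotically uncorrelated, with variances asymptotic to $\varsigma^2s_n^2/J$.
Since $s_n=(1-\theta_n)\tau_n$, the claim follows.

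\emph{Step 3: the Stein matrix.} Write the $i$th coordinate of $V_n$ as
$\sum_qI_q(u_{i,q})$ with symmetric kernels. Gaussian integration by parts shows
that
\[
 \mathsf T_{ij}=\sum_{q,q'}q^{-1}
 \langle\nabla I_q(u_{i,q}),\nabla I_{q'}(u_{j,q'})\rangle
\]
is a Stein matrix with mean $\Cov(V_n)$. By the product formula,
$\mathsf T_{ij}-\E\mathsf T_{ij}$ is a fixed linear combination of the variables
\[
 I_{q+q'-2r}(u_{i,q}\otimes_ru_{j,q'}),\qquad
 1\le r\le\min\{q,q'\},\quad q+q'>2r .
\]
We show that each of them tends to zero in $\|\cdot\|_*$. All the kernels
$u_{i,q}$ are bounded in Hilbert norm. If the larger of $q,q'$ is regular, then
\eqref{eq:c1} and Lemma~\ref{lem:norms} bound the contraction by $Cn^{-\delta}$,
which suffices. The remaining terms occur only when $m\ge2$ and $\alpha m\le1$,
and they are of two kinds.

First, \eqref{eq:latala}, \eqref{eq:h} and \eqref{eq:tau} give
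\[
 \|I_{m-1}(h_i\otimes_1z_j)\|_*
 \le C\bigl(L^{(m-1)/2}\|h_i\|_\inj+L^{(m-2)/2}\|h_i\|_\op\bigr)=o(\tau_n).
\]
Second, consider $h_i\otimes_rh_j$ with $1\le r<m$. In \eqref{eq:latala}, separate
the partitions with one block, with $2$ to $2m-3$ blocks, and with $2m-2$ blocks.
The last case requires $r=1$. By \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:h},
\[
 \|I_{2m-2r}(h_i\otimes_rh_j)\|_*\le
 CL^{1/2}\tau_n\|h_i\|_\op+CL^{m-3/2}L^{1/4}\chi_n^2+o(L^{m-1}\chi_n^2).
\]
The last two terms are $o(\tau_n^2)$ by \eqref{eq:tau}. So is the first. For
$m=2$, this is because $\|h_i\|_\op=\|h_i\|_\inj=o(\chi_n)$. For $m\ge3$, it is
because $L^{5/8}\chi_n=o(\tau_n)$. Together with Step~2, this proves
\[
 \max_{i,j}\|(\mathsf T-\mathsf M_{\theta_n}^2)_{ij}\|_*\longrightarrow0 .
\]

\emph{Step 4: the coupling.} Let $0<\eta<1$, let $Z'$ be an independent standard
Gaussian vector, and put
$\mathsf N=(\mathsf M_{\theta_n}^2+\eta^2\mathrm{Id})^{1/2}$. The vector
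$\mathsf N^{-1}(V_n+\eta Z')$ has the Stein matrix
$\mathrm{Id}+\mathsf N^{-1}(\mathsf T-\mathsf M_{\theta_n}^2)\mathsf N^{-1}$, and
$\|\mathsf N-\mathsf M_{\theta_n}\|\le\eta$. By \eqref{eq:LNP} and the triangle
inequality,
\[
 L^{-1/2}\,\mathcal W_L(V_n,\mathsf M_{\theta_n}Z)\le C\eta+\eta^{-2}o(1).
\]
Since $\eta$ is arbitrary, the left side tends to zero. By \eqref{eq:star}, there
is a coupling in which $L^{-1/2}|V_n-\mathsf M_{\theta_n}Z|=o(1)$ and
$|Z|\le2L^{1/2}$, outside an event of probability $O(k^{-2})$. The map $\pi$ is
uniformly continuous on bounded sets, so \eqref{eq:step1} gives (b).

\emph{Step 5: the limit set.} Consider the linear map
\[
 \mathsf A(g,\xi)=\Bigl(\Bigl((1-\theta)\varsigma\int_{\Delta_j}g\Bigr)_{j\le J},\
 \Bigl(J\int_{\Delta_j}\varphi_\xi\Bigr)_{j\le J}\Bigr),
\]
with $\varphi_\xi$ replaced by zero if $\alpha m>1$. Since
$\mathsf A\mathsf A^*=\mathsf M_\theta^2$, the maps $\mathsf A$ and
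$\mathsf M_\theta$ send centered balls of equal radius onto the same ellipsoid.
Furthermore,
\[
 \pi_\theta(\mathsf A(g,\xi))(t)
 =\int_0^t\bigl[(1-\theta)\varsigma E_Jg+\theta(E_J\varphi_\xi)^m\bigr]dy .
\]
On the unit ball, this differs from \eqref{eq:K} with $d=0$ by at most
\[
 (1-\varsigma)+J^{-1/2}+C\|(1-E_J)\Phi\|_{\mathfrak H\to L^m},
\]
the last term being absent if $\alpha m>1$. Lemma~\ref{lem:compact} gives (c).
\end{proof}

\subsection{Lower inclusion}

Dependence between multiple integrals is controlled by their contractions; see
\citet{NR}. We need the following quantitative version for distant scales.

\begin{lemma}[Decorrelation of scales]\label{lem:decor}
Fix $P$, $J$ and a bounded Lipschitz function $\psi:C[0,1]\to\R$. For large
$n\le n'$,
\[
 |\Cov(\psi(\mathsf y_n),\psi(\mathsf y_{n'}))|\le C(n/n')^\delta .
\]
\end{lemma}

\begin{proof}
Let $f=\sum_{s\in I}e_s^{\otimes q}$ and $f'=\sum_{t\in I'}e_t^{\otimes q'}$, where
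$I\subset[1,n]$, $I'\subset[1,n']$ and $q,q'\ge m$. For $1\le r\le\min\{q,q'\}$ put
$u=\min\{r/m,1\}$. Since $|\rho|\le1$, H\"older's inequality gives
\begin{align*}
 \|f\otimes_rf'\|^2
 &\le\sum_{s,s'\le n}\ \sum_{t,t'\le n'}
 |\rho(s-t)\rho(s'-t')|^{mu}\,|\rho(s-s')\rho(t-t')|^{m(1-u)}\\
 &\le\bigl(n\nu_m(n')\bigr)^{2u}\bigl(n\nu_m(n)\,n'\nu_m(n')\bigr)^{1-u}
 \le Cs_n^2s_{n'}^2\Bigl(\frac{\nu_m(n')/n'}{\nu_m(n)/n}\Bigr)^u .
\end{align*}
The sequence $\nu_m(n)/n$ has negative index, and $u\ge1/m$. Hence
\begin{equation}\label{eq:cross}
 \|f\otimes_rf'\|\le Cb_nb_{n'}(n/n')^\delta .
\end{equation}

Let $W'$ be an independent copy of $W$, and put $W^x=xW+\sqrt{1-x^2}\,W'$. We use
the Gaussian covariance identity
\[
 \Cov(F,F')=\int_0^1\E\langle(\nabla F)(W),(\nabla F')(W^x)\rangle\,dx .
\]
The variable $\psi(\mathsf y_n)$ is a Lipschitz function of the $J$ vertex values,
with a constant independent of $n$. By the chain rule, the integrand for
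$F=\psi(\mathsf y_n)$ and $F'=\psi(\mathsf y_{n'})$ is bounded by a fixed number
of terms
\[
 \frac C{b_nb_{n'}}
 \bigl\|\langle(\nabla I_q(f))(W),(\nabla I_{q'}(f'))(W^x)\rangle\bigr\|_2 .
\]
The product formula on $\mathcal H\oplus\mathcal H$ expands this inner product
into multiple integrals. Up to constants, their kernels have norms at most
$x^{r-1}\|f\otimes_rf'\|$, $r\ge1$. Now apply \eqref{eq:cross}.
\end{proof}

\begin{proposition}[Lower inclusion]\label{prop:lower}
Almost surely, every element of $\mathcal K_1^0$ is a cluster point of
$(\mathsf x_{2^k})$.
\end{proposition}

\begin{proof}
Cluster sets are closed and $\mathcal K^0_1$ is separable. It therefore suffices
to treat one $x\in\mathcal K^0_1(\theta)$. We may assume $\gamma(\theta)>0$,
because otherwise $x=0$, which belongs to every $\mathcal K^0_1(\theta')$.

Fix $\eps>0$ and apply Proposition~\ref{prop:approx}. By (c) and continuity, there
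are $\eta>0$ and $v$ with $|v|^2<\gamma(\theta)$ such that
$\|\Psi_{\theta'}(v')-x\|_\infty<2\eps$ whenever $|\theta'-\theta|<\eta$ and
$|v'-v|<\eta$. By symmetry of the unit ball,
$\PP(|Z-z|<1)\ge e^{-|z|^2/2}\PP(|Z|<1)$. Hence (b) gives, for large
$k\in\mathcal N(\theta,\eta)$,
\[
 \PP(\|\mathsf y_n-x\|_\infty\le3\eps)
 \ge\PP(|Z-L_n^{1/2}v|<1)-O(k^{-2})\ge ck^{-|v|^2}.
\]

Take a large $k_1\in\mathcal N(\theta,\eta)$, and let $k_{i+1}$ be the least
element of that set with $k_{i+1}\ge k_i+(\log k_i)^2$. If
$|v|^2<s<\gamma(\theta)$, the definition of $\gamma$ gives
$\sum_i(\log k_i)^2k_i^{-s}=\infty$. Thus $\sum_ik_i^{-|v|^2}=\infty$. Put
\[
 \psi_i=\min\bigl\{1,\ (4-\|\mathsf y_{2^{k_i}}-x\|_\infty/\eps)_+\bigr\}.
\]
Then $\sum_i\E\psi_i=\infty$. By Lemma~\ref{lem:decor},
\[
 \sum_{i<j}|\Cov(\psi_i,\psi_j)|\le C\sum_i2^{-\delta(\log k_i)^2}<\infty .
\]
Consequently $\Var\sum_{i\le j}\psi_i\le\sum_{i\le j}\E\psi_i+C$, and Chebyshev's
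inequality shows that $\sum_i\psi_i=\infty$ almost surely. With (a), this gives
$\liminf_k\|\mathsf x_{2^k}-x\|_\infty\le5\eps$. Let $\eps\downarrow0$ along a
sequence.
\end{proof}

\subsection{Relative compactness and upper inclusion}

\begin{proposition}[Upper inclusion]\label{prop:upperincl}
The set $\mathcal K^0_1$ is compact, and almost surely
$\dist(\mathsf x_{2^k},\mathcal K^0_1)\to0$.
\end{proposition}

\begin{proof}
Give $(g,\xi)$ the weak topology. Since $\gamma$ is upper semicontinuous, the
triples $(\theta,g,\xi)$ with $\theta\in\Theta$ and
$\|g\|^2+\|\xi\|^2\le\gamma(\theta)$ form a compact set. The function
\eqref{eq:K} with $d=0$ depends continuously on the triple. Indeed, integration is
compact from $L^2$ to $C[0,1]$, and for $\alpha m\le1$ the operator $\Phi$ is
compact into $L^m$ by Lemma~\ref{lem:compact}. So $\mathcal K^0_1$ is compact.

Fix $\eps>0$ and apply Proposition~\ref{prop:approx}. Choose $\eta\in(0,1)$ such
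that $\|\Psi_{\theta'}(v')-\Psi_\theta(v)\|_\infty\le\eps$ whenever $|v|\le1$,
$|v'-v|\le\eta$ and $|\theta'-\theta|\le\eta$. For each $\theta\in\Theta$, choose
$\eta_\theta\in(0,\eta]$ such that $k^{-\gamma(\theta)-\eta^2/2}$ is summable over
$\mathcal N(\theta,\eta_\theta)$. For $k$ in that set, (b) and (c) give
\[
 \PP\bigl(\dist(\mathsf y_n,\mathcal K^0_1)>3\eps\bigr)
 \le\PP\bigl(|Z|>(\sqrt{\gamma(\theta)}+\eta)L_n^{1/2}\bigr)+O(k^{-2})
 \le Ck^{-\gamma(\theta)-\eta^2/2}.
\]
Since $\Theta$ is compact, finitely many of the sets
$\mathcal N(\theta,\eta_\theta)$ cover all large $k$. Borel--Cantelli and (a) give
$\limsup_k\dist(\mathsf x_{2^k},\mathcal K^0_1)\le4\eps$ almost surely.
\end{proof}

\subsection{Passage to all times and to weights}\label{sec:weights}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Unweighted sums.} For $\lambda>0$, the maps
$g\mapsto\lambda^{1/2}g(\lambda\,\cdot)$ and
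$\xi\mapsto\lambda^{-1/2}\xi(\cdot/\lambda)$ are unitary. The second one changes
$\varphi_\xi$ into $\lambda^{\alpha/2}\varphi_\xi(\lambda\,\cdot)$. We have
$1-H_*=1/2$ whenever $g$ contributes to \eqref{eq:K}, and $1-H_*=\alpha m/2$
whenever $\xi$ does. Hence, for $\lambda\le1/T$, the map
$x\mapsto\lambda^{-H_*}x(\lambda\,\cdot)$ sends $\mathcal K^0_1$ onto
$\mathcal K^0_T$.

Let $T$ be a power of two. For an arbitrary integer $n$, choose $k$ with
$2^{k-1}<nT\le2^k$ and put $\lambda=n2^{-k}$. By regular variation,
\[
 \mathsf x_n(t)=(\lambda^{-H_*}+o(1))\,\mathsf x_{2^k}(\lambda t),
 \qquad0\le t\le T .
\]
Proposition~\ref{prop:upperincl} gives $\dist(\mathsf x_n,\mathcal K^0_T)\to0$.
Proposition~\ref{prop:lower}, used along $n=2^k/T$, shows that every element of
$\mathcal K^0_T$ is a cluster point. Restriction extends both statements to every
$T$.

\emph{Proof of \textup{(a)}.} By the representation theorem for regularly varying
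sequences, $a_t=\tilde a_t(1+w_t)$, where $\tilde a_t>0$, $w_t\to0$ and
$\tilde a_{t+1}-\tilde a_t=(-d+o(1))\tilde a_t/t$. Put
$\tilde U_n=\sum_{t\le n}(1+w_t)G(X_t)$ and
$\tilde{\mathsf x}_n(t)=\tilde U_{nt}/b_n$. By Theorem~\ref{thm:upper}, almost
surely $\tilde U_n=O(b_n)$ and $\tilde{\mathsf x}_n-\mathsf x_n\to0$ locally
uniformly. Summation by parts gives
\begin{equation}\label{eq:abel}
 S_j=\tilde a_j\tilde U_j-\sum_{t<j}(\tilde a_{t+1}-\tilde a_t)\tilde U_t .
\end{equation}
Since $B_n$ has index $H>0$, Karamata's theorem yields $S_j=O(B_j)$. Thus, for
$0<\eta<T$,
\[
 \limsup_n\ \sup_{t\le\eta}|\mathcal S_n(t)|/B_n\le C(\omega)\eta^H .
\]
Define a bounded operator on $C[0,T]$ by $\mathcal A_\eta x(t)=0$ for $t\le\eta$
and
\[
 \mathcal A_\eta x(t)=t^{-d}x(t)-\eta^{-d}x(\eta)
 +d\int_\eta^ty^{-d-1}x(y)\,dy,\qquad t>\eta .
\]
The functions $\tilde{\mathsf x}_n$ are bounded and equicontinuous on $[0,T+1]$.
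On $[\eta n,Tn+1]$, the sum in \eqref{eq:abel}, divided by $B_n$, is therefore a
Riemann sum for the last integral, up to a uniform $o(1)$. It follows that
\[
 \limsup_n\|\mathcal S_n/B_n-\mathcal A_\eta\tilde{\mathsf x}_n\|_\infty
 \le C(\omega)\eta^H .
\]
The sequence $(\mathcal A_\eta\tilde{\mathsf x}_n)$ is relatively compact, with
cluster set $\mathcal A_\eta\mathcal K^0_T$. For $x\in\mathcal K^0_T$ and
$t>\eta$, we have $\mathcal A_\eta x(t)=\int_\eta^ty^{-d}x'(y)\,dy$. By
\eqref{eq:holder}, $\mathcal A_\eta$ converges uniformly on $\mathcal K^0_T$, as
$\eta\downarrow0$, to the map $x\mapsto\int_0^{\cdot}y^{-d}x'(y)\,dy$. This map is
therefore continuous, and its image $\mathcal K_T$ is compact. Letting
$\eta\downarrow0$ proves (a).

\emph{Proof of \textup{(b)}.} If $H\le0$, then \eqref{eq:abel} gives
$S_n=O(n^\eps)$ almost surely for every $\eps>0$. So $\mathcal S_n/C_n\to0$ if
$C_n$ has positive index. Suppose that the index is nonpositive and that
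$\mathsf z_n=\mathcal S_n/C_n$ is relatively compact. For every integer $K\ge1$,
$\mathsf z_n(t)=(C_{Kn}/C_n)\mathsf z_{Kn}(t/K)$. Hence
\[
 \limsup_n\|\mathsf z_n\|_\infty\le\sup_n\sup_{t\le T/K}|\mathsf z_n(t)| .
\]
By equicontinuity at zero, the right side tends to zero as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
The constant $\mu$ is finite by \eqref{eq:holder}. It is positive because
$\xi=\Phi^*1$ gives $\varphi_\xi=\mathcal R1>0$ on $[0,1]$. By
Theorem~\ref{thm:main},
\[
 \limsup_n|S_n|/B_n=\max_{x\in\mathcal K_1}|x(1)| .
\]
This maximum is $\mu$ if $\theta_n\to1$, and $(1-2d)^{-1/2}$ if $\theta_n\to0$.
Together with Proposition~\ref{prop:var}, this proves (i), (iii) and the case
$\kappa=\infty$ of (ii).

If $\kappa<\infty$, then $\theta_n\to\theta=\kappa/(1+\kappa)$ and
$B_n\sim(1+\kappa)\sqrt{1-2d}\,A_nL_n^{1/2}$. Optimizing first with $\|\xi\|=r$
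fixed, we find
\[
 \max_{x\in\mathcal K_1}|x(1)|=\max_{0\le r\le1}
 \Bigl\{(1-\theta)\sqrt{\frac{1-r^2}{1-2d}}+\theta\mu r^m\Bigr\},
\]
which gives the remaining case.
\end{proof}

\section{Illustrations on the critical boundary}\label{sec:examples}

Let $\alpha m=1$ and $d<1/2$.

\begin{remark}[Logarithmic factors]
Suppose that $h\rho(h)^m\sim c(\log h)^a$ with $a\in\R$. Then
$n\rho(n)^m/\nu_m(n)=O(1/\log n)$, so $\kappa_n\to0$. For every $G\in L^2(\phi)$
of rank $m$, the cluster set is the weighted Strassen ball, and
$\limsup_n|S_n|/(A_nL_n^{1/2})=1$. This class includes critical fractional
Gaussian noise.
\end{remark}

\begin{remark}[The phase transition]
For $\lambda,\sigma>0$, suppose that
\[
 h\rho(h)^m\sim c\exp\Bigl(\frac{\lambda\log h}{(\log\log h)^\sigma}\Bigr).
\]
The right side is slowly varying. Such covariances exist by P\'olya's criterion:
the prescribed function $\rho$ is eventually convex and decreasing, so it can be
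continued linearly to the origin and normalized. Integration gives
$\nu_m(n)\sim2\lambda^{-1}n\rho(n)^m(\log\log n)^\sigma$, whence
\[
 \kappa_n^2\sim\frac{2^{m-2}\lambda}{m!}\,(\log\log n)^{m-1-\sigma}.
\]
There are three phases.
\begin{itemize}
\item If $\sigma>m-1$, the weighted Strassen law holds.
\item If $\sigma=m-1$, both terms of \eqref{eq:K} are present, and
$\kappa^2=2^{m-2}\lambda/m!$.
\item If $\sigma<m-1$, only the Hermite term remains. The exact order of the
fluctuations is $A_n(\log\log n)^{(m-\sigma)/2}$, so every exponent strictly
between $1/2$ and $m/2$ occurs.
\end{itemize}
\end{remark}

\begin{remark}[A threshold for the constant]
In the mixed phase, the scalar constant stays equal to one up to a threshold.
Minimizing $(1-\sqrt{1-r^2})/r^m$ over $0<r\le1$ shows that
\[
 \mathsf F_m(x)=1\quad\Longleftrightarrow\quad
 x\le\frac{(m-1)^{m-1}}{m^{m/2}(m-2)^{(m-2)/2}},
\]
with $0^0=1$. For $m=2$ the threshold is $1/2$, and above it
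$\mathsf F_2(x)=x+1/(4x)$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Under regular variation of the covariance and the weights, and with
$G\in L^2(\phi)$, a nontrivial functional LIL with regularly varying normalization
holds exactly when $d<\max\{1-\alpha m/2,1/2\}$. Its cluster set is of Hermite
type for $\alpha m<1$ and of Strassen type for $\alpha m>1$. For $\alpha m=1$ it
is determined by the ratio of the two terms in \eqref{eq:b}.

If $H<0$, formula \eqref{eq:abel} shows that $S_n$ converges almost surely. If
$H=0$, Theorem~\ref{thm:main}(b) excludes a functional law of the present form,
but a scalar LIL with a slowly varying normalization remains possible. We have not
determined that law.

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
The covariance of $(G(X_t))$ is
$\rho_G(h)=\sum_qq!c_q^2\rho(h)^q\sim m!c_m^2\rho(h)^m$, and
$s_n^2=\sum_{j=1}^n\sum_{|h|<j}\rho_G(h)$. If $\nu_m(\infty)=\infty$, Karamata's
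theorem gives the first formula. Otherwise $s_n^2/n$ converges to the stated
series. Its terms are nonnegative, because each $\rho^q$ is positive definite.

We show that $\sum_h\rho(h)^m>0$ in the summable case. Put
$\tilde\rho(h)=N^{-2}\sum_{i,j=1}^N\rho(h+i-j)$. Its spectral measure is dominated
by that of $\rho$. Hence $\rho^m-\tilde\rho^m$ is positive definite, and
$\sum_h\rho(h)^m\ge\sum_h\tilde\rho(h)^m$. Choose $h_0$ such that $\rho(h)>0$ for
$|h|\ge h_0$. For large $N$ and $|h|\le2N$,
\[
 \tilde\rho(h)\ge\tfrac12\min_{h_0\le j\le3N}\rho(j)-2h_0/N>0,
\]
because $\alpha<1$. For $|h|>2N$, all terms of $\tilde\rho(h)$ are positive. This
proves the assertions on $s_n$.

Now let $H>0$. By stationarity and regular variation, the covariances of
$U_{\lfloor nt\rfloor}/s_n$ converge to those of fractional Brownian motion with
index $H_*$. Thus, for a step function $u$ on $[0,1]$,
\[
 s_n^{-2}\Var\sum_{t\le n}u(t/n)G(X_t)\longrightarrow
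 \begin{cases}
 H_*(2H_*-1)\iint u(y)u(z)|y-z|^{-\alpha m}\,dy\,dz,&\alpha m<1,\\
 \int u^2,&\alpha m\ge1 .
 \end{cases}
\]
By \eqref{eq:var}, a uniform change of size $\eps$ in the weights changes the sum
by $O(\eps s_n)$ in $L^2$. The limit therefore extends to the weights
$(a_t/a_n)\mathbf 1_{\{t>\eta n\}}$, with $u(y)=y^{-d}\mathbf 1_{(\eta,1]}(y)$.
A dyadic decomposition, \eqref{eq:var} and Potter's bounds give
$\|S_{\lfloor\eta n\rfloor}\|_2\le C\eta^{H/2}a_ns_n$ for large $n$. Let
$\eta\downarrow0$. For $\alpha m<1$, use in addition that
$H_*(2H_*-1)s_n^2\sim m!c_m^2n^2\rho(n)^m$, by \eqref{eq:nu}.
\end{proof}

The next inequality is in the spirit of the inequality for $p$-orthogonal sums of
\citet{Pisier}. We need the factor $\sqrt p$ in front of the square function.

\begin{lemma}[Powers and products of distinct terms]\label{lem:newton}
Let $p\ge2$ be even, and let $x_1,\dots,x_N$ be real random variables in $L^p$.
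Put $S=\sum_ix_i$ and
\[
 \mathsf e_j=\sum_{i_1,\dots,i_j\ \mathrm{distinct}}x_{i_1}\cdots x_{i_j},\qquad
 \Xi=\Bigl(p\sum_ix_i^2\Bigr)^{1/2}+p\max_i|x_i| .
\]
Then $\|S\|_p\le2|\E\mathsf e_p|^{1/p}+14\|\Xi\|_p$.
\end{lemma}

\begin{proof}
It suffices to prove the pointwise bound $S^p\le2^p\mathsf e_p+(14\Xi)^p$. Since
$p$ is even, we may assume $S\ge0$. With $\mathsf e_0=1$, Newton's identities read
\[
 \mathsf e_{j+1}=\sum_{r=0}^j(-1)^r\frac{j!}{(j-r)!}\,\mathsf e_{j-r}
 \sum_ix_i^{r+1}.
\]
For $r\ge1$ we have $p^r\sum_i|x_i|^{r+1}\le\Xi^{r+1}$. Hence, for $j<p$,
\[
 |\mathsf e_{j+1}-S\mathsf e_j|\le\sum_{r=1}^j\Xi^{r+1}|\mathsf e_{j-r}| .
\]
If $S>4\Xi$, induction gives $\mathsf e_{j+1}\ge(S/2)\mathsf e_j>0$, because the
right side is at most
$\Xi\mathsf e_j\sum_{r\ge1}(2\Xi/S)^r\le\Xi\mathsf e_j$. Thus
$S^p\le2^p\mathsf e_p$. If $S\le4\Xi$, induction gives
$|\mathsf e_j|\le(5\Xi)^j$. Then
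$S^p-2^p\mathsf e_p\le(4\Xi)^p+(10\Xi)^p\le(14\Xi)^p$.
\end{proof}

The diagram estimate in the last lemma goes back to \citet{Taqqu}; see \citet{BS}
for Gaussian vectors. We include the proof because the dependence on $p$ matters.

\begin{lemma}[Separated products]\label{lem:separated}
Let $p\ge2$ be even. Let $(Y_t)$ be jointly Gaussian standard vectors in $\R$ or
in $\R^2$, indexed by an interval of $l$ integers. Call a tuple $(t_1,\dots,t_p)$
of distinct indices \emph{separated} if, for $i\ne j$, all correlations between
coordinates of $Y_{t_i}$ and $Y_{t_j}$ are at most
$(2p)^{-1}|t_i-t_j|^{-\beta/2}$ in modulus. For $u\in L^p$ put
\[
 \psi(j)=\Bigl(\sum_q\|u_{[q]}\|_2^2\,j^{-\beta q/2}\Bigr)^{1/2},
 \qquad1\le j\le l .
\]
Then
\[
 \sum_{(t_1,\dots,t_p)\ \mathrm{separated}}\Bigl|\E\prod_{i=1}^pu(Y_{t_i})\Bigr|
 \le2^p\max\bigl\{\sqrt{pl}\,\|\psi\|_{\ell^2},\ p\|\psi\|_{\ell^1}\bigr\}^p .
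\]
\end{lemma}

\begin{proof}
Fix a separated tuple, and put $\delta_i=\min_{j\ne i}|t_i-t_j|$. We first show
that
\begin{equation}\label{eq:diagram}
 \Bigl|\E\prod_iu(Y_{t_i})\Bigr|\le\prod_i\psi(\delta_i).
\end{equation}
Polynomials are dense in $L^p$, so we may assume that $u$ is a polynomial. Let
$\hat u$ denote its coefficients in the orthonormal Hermite basis. Let
$\mathcal C_i$ label the coordinates of $Y_{t_i}$, and let $r_{ab}$ be the
correlation between coordinates $a$ and $b$.

The diagram formula bounds the left side of \eqref{eq:diagram} by
$\sum_{(k_{ab})}\prod_i\Gamma_i$. Here $k_{ab}=k_{ba}$ runs over the nonnegative
integers for $a,b$ in different sets $\mathcal C_i$, and, with
$q_a=\sum_bk_{ab}$,
\[
 \Gamma_i=|\hat u((q_a)_{a\in\mathcal C_i})|\prod_{a\in\mathcal C_i}
 \Bigl(q_a!\prod_{b\notin\mathcal C_i}\frac{|r_{ab}|^{k_{ab}}}{k_{ab}!}\Bigr)^{1/2}.
\]
Each variable $k_{ab}$ occurs in exactly two factors. Applying Cauchy--Schwarz to
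one variable at a time bounds the sum by $\prod_i(\sum\Gamma_i^2)^{1/2}$, where
each inner sum is over the variables of $\Gamma_i$. For $a\in\mathcal C_i$ we have
$\sum_{b\notin\mathcal C_i}|r_{ab}|\le\delta_i^{-\beta/2}$. The multinomial
theorem therefore gives $\sum\Gamma_i^2\le\psi(\delta_i)^2$, which proves
\eqref{eq:diagram}.

Now sum over $t_1<\dots<t_p$. Let each point select an adjacent gap of length
$\delta_i$. There are at most $2^p$ selection patterns. The selected gaps join the
points into, say, $c$ chains. A chain with $j$ points has $j-1$ gaps and receives
$j$ selections, so exactly one of its gaps is selected twice. The left endpoints
of the chains can be chosen in at most $l^c/c!$ ways. After multiplication by $p!$
for the orderings, one pattern contributes at most
\[
 \frac{p!}{c!}\,l^c\,\|\psi\|_{\ell^2}^{2c}\,\|\psi\|_{\ell^1}^{p-2c}
 \le\bigl(\sqrt{pl}\,\|\psi\|_{\ell^2}\bigr)^{2c}
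 \bigl(p\|\psi\|_{\ell^1}\bigr)^{p-2c}.\qedhere
\]
\end{proof}

\end{document}
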